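\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{teo}{Theorem}
\renewcommand{\theteo}{\Alph{teo}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\iMor}{i_{\textup{Morse}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Morse index and linear stability of the Lagrangian circular orbit\\ via Fourier series}
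\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barutello, Jadanza and Portaluri used Maslov-type index theory to determine the Morse index of the Lagrangian circular orbit of the planar three-body problem, for all masses and for the $\alpha$-homogeneous ($0<\alpha<2$) and logarithmic potentials. We give a short elementary proof of their theorem. In complex notation the linearised force is diagonalised by two explicit vectors, and Parseval's identity then turns the index into the number of integers at which two quartic polynomials are negative. The same count gives the $\omega$-Morse index and the nullity of every iterate, degenerate cases included.
\end{abstract}

\section*{Introduction and main results}

Let three bodies with masses $m_1,m_2,m_3>0$ move in the plane, which we identify with $\C$, under the potential
\[
U(q)\coloneqq\sum_{j<l}m_jm_l\,V_\alpha(\abs{q_j-q_l}),\qquad
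V_\alpha(r)\coloneqq\begin{cases} r^{-\alpha}&\text{if }\alpha\in(0,2),\\ -\log r&\text{if }\alpha=0.\end{cases}
\]
We keep the centre of mass at the origin, so that configurations belong to the Hermitian plane
\[
E\coloneqq\Big\{u\in\C^3\ \Big|\ \sum_j m_ju_j=0\Big\},\qquad \langle u,v\rangle\coloneqq\sum_j m_ju_j\bar v_j .
\]
The $2\pi$-periodic motions are the critical points of the \emph{action functional}
\[
\mathbb A(\gamma)\coloneqq\int_0^{2\pi}\Big[\tfrac12\norm{\dot\gamma}^2+U(\gamma)\Big]dt
\]
on the collisionless loops of $W^{1,2}(\R/2\pi\Z,E)$. One of them is the \emph{Lagrangian circular orbit} $\gamma_{\alpha,\beta}$, an equilateral triangle which turns rigidly once per period. Here
\[
\beta\coloneqq 27\,\frac{m_1m_2+m_2m_3+m_1m_3}{M^2}\in(0,9],\qquad M\coloneqq m_1+m_2+m_3 .
\]
The symbol $\gamma_{\alpha,0}$ stands for the circular orbit of minimal period $2\pi$ of the \emph{generalised Kepler problem}, whose Lagrangian is $\frac12\abs{\dot x}^2+MV_\alpha(\abs x)$ with $x\in\C\setminus\{0\}$.

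The variational study of these orbits goes back to W.~B.~Gordon \cite{Gor77} for the Kepler problem, and to A.~Venturelli \cite{Ven01} and S.~Zhang and Q.~Zhou \cite{ZZ01} for three bodies. X.~Hu and S.~Sun \cite{HS10} studied the Morse indices of the iterates in the gravitational case $\alpha=1$. For general $\alpha$ the following two theorems are due to V.~Barutello, R.~D.~Jadanza and A.~Portaluri \cite{BJP16}.

\begin{teo}\label{thm:A}
The Keplerian orbit $\gamma_{\alpha,0}$ has Morse index $0$ if $\alpha\in[1,2)$ and $2$ if $\alpha\in[0,1)$.
\end{teo}

\begin{teo}\label{thm:B}
For every $\alpha\in[0,2)$ and $\beta\in(0,9]$,
\[
\iMor(\gamma_{\alpha,\beta})=\begin{cases}
0&\text{if }\alpha\in[1,2),\\[6pt]
2&\text{if }\alpha\in[0,1)\text{ and }\beta\geq\dfrac{36(1-\alpha)}{(\alpha+2)^2},\\[10pt]
4&\text{if }\beta<\dfrac{36(1-\alpha)}{(\alpha+2)^2}.
\end{cases}
\]
\end{teo}

The same authors also compute, case by case, the $\omega$-Morse index $\iMor^\omega$ for every $\omega$ in the unit circle $\U$ (the definition is recalled in Section~\ref{sec:variational}), and from it the indices of the iterates $\gamma^k_{\alpha,\beta}$. We obtain all these indices from one formula. For $\beta\in[0,9]$, $\omega\in\U$ and an integer $k\geq1$ put
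\begin{gather*}
P_\beta(s)\coloneqq s^4-(2-\alpha)s^2+\frac{(\alpha+2)^2}{36}\,\beta,\\
S(k,\omega)\coloneqq\{s\in\R\mid e^{2\pi iks}=\omega\},\qquad
N_\beta(k,\omega)\coloneqq\#\{s\in S(k,\omega)\mid P_\beta(s)<0\}.
\end{gather*}

\begin{teo}\label{thm:C}
For every $\alpha\in[0,2)$, $\beta\in(0,9]$, $\omega\in\U$ and $k\geq1$,
\[
\iMor^\omega(\gamma^k_{\alpha,0})=N_0(k,\omega),\qquad
\iMor^\omega(\gamma^k_{\alpha,\beta})=N_0(k,\omega)+N_\beta(k,\omega).
\]
The $\omega$-nullities are given by the same formulas, with $P_\beta(s)=0$ in place of $P_\beta(s)<0$.
\end{teo}

Let us describe how our argument relates to earlier ones. The proof in \cite{BJP16} passes to the Hamiltonian system, adapts the symplectic coordinates of K.~R.~Meyer and D.~S.~Schmidt \cite{MS05}, and converts the Morse index into a Maslov-type index. The latter is evaluated by means of homotopies of symplectic paths, crossing forms, Krein signatures, splitting numbers and the Bott--Long formula, with separate arguments at the degenerate parameters. The later treatments of Kepler-type orbits in \cite{KOP19,BPY23} also rely on the Conley--Zehnder index. None of these tools is needed here. We differentiate the force between two bodies, check two eigenvectors, and read the index from the determinant of a $2\times2$ matrix.

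Several ingredients are known. The splitting into a Keplerian and an essential plane is that of R.~Moeckel \cite{Moe95} and of Meyer and Schmidt, whose change of coordinates contains, up to a factor, the vector $b$ used below. R.~Iturriaga and E.~Maderna \cite{IM25} have given a simple derivation of this splitting for the Jacobi equation. Up to a change of variable, $P_\beta$ is the classical stability polynomial of Gascheau and Routh \cite{Rou75}; M.~Santoprete \cite{San06} obtains it from the traces of a $6\times6$ matrix and of its square, and R.~J.~Vanderbei \cite{Van06} treats the gravitational stability problem in complex notation. Finally, Fourier blocks are a standard device for the reduced equations; for $\alpha=1$ see for instance \cite{HWZ26}. What we add is the direct diagonalisation of Proposition~\ref{prop:split}, which replaces the reduction, and the observation that after it a count of signs replaces the index theory.

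The proofs of the three theorems occupy Sections~\ref{sec:orbits} and~\ref{sec:variational} and Subsection~\ref{subsec:proofs}, and use none of the works just quoted. In the rest of Section~\ref{sec:index} we write the count in closed form and recover the description, given in \cite{BJP16}, of the stability boundary as an envelope.

\section{The circular orbits and a decomposition of the linearised force}\label{sec:orbits}

\subsection{The circular orbits}

Set $\mu_j\coloneqq m_j/M$, and define $\rho>0$ by $MV_\alpha'(r)=-\rho^{\alpha+2}r^{-\alpha-1}$. Thus $\rho^{\alpha+2}$ equals $\alpha M$ if $\alpha>0$ and $M$ if $\alpha=0$; from now on the logarithmic case needs no separate mention. The Kepler equation is $\ddot x=G(x)$ and the three-body equation is $\ddot q=F(q)$, where
\[
G(x)\coloneqq-\rho^{\alpha+2}\frac{x}{\abs x^{\alpha+2}},\qquad
F_j(q)\coloneqq\sum_{l\neq j}\mu_l\,G(q_j-q_l).
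\]
Note that $F$ is the gradient of $U$ for the scalar product $\Re\langle\cdot,\cdot\rangle$, and that
\begin{equation}\label{eq:mean}
\sum_l\mu_l(u_j-u_l)=u_j\qquad\text{for all }u\in E.
\end{equation}
By \eqref{eq:mean}, an equilateral configuration $q\in E$ of side $r$ satisfies $F(q)=-(\rho/r)^{\alpha+2}q$, so it rotates with unit angular velocity exactly when $r=\rho$. Up to an isometry of the plane, the two orbits are therefore
\[
\gamma_{\alpha,0}(t)=\rho e^{it},\qquad
\gamma_{\alpha,\beta}(t)=\frac{\rho}{\sqrt3}\,e^{it}p,\qquad
p_j\coloneqq a_j-g,\qquad g\coloneqq\sum_l\mu_la_l,
\]
where $a_1,a_2,a_3$ are the cube roots of unity in some order. We shall use the relations $a_j^2=\bar a_j$ and $\sum_ja_j=\sum_ja_j^2=0$. The masses will enter the index only through the modulus of $g$. Since $2\Re(a_j\bar a_l)=-1$ for $j\neq l$,
\begin{equation}\label{eq:g}
\abs g^2=\sum_j\mu_j^2-\sum_{j<l}\mu_j\mu_l=1-3\sum_{j<l}\mu_j\mu_l=1-\frac\beta9 .
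\end{equation}

\subsection{A decomposition of the linearised force}

For $\beta\in[0,9]$ define a real-linear map of $\C$ by
\[
A_\beta z\coloneqq\frac\alpha2\,z+\frac{\alpha+2}2\,\kappa_\beta\,\bar z,\qquad \kappa_\beta\coloneqq\sqrt{1-\beta/9}.
\]

\begin{prop}\label{prop:split}
We have $DG(\gamma_{\alpha,0}(t))[e^{it}z]=e^{it}A_0z$ for all $z\in\C$. Moreover, $E$ has an orthonormal basis $v_1,v_2$ such that, for all $t\in\R$ and $z_1,z_2\in\C$,
\[
DF(\gamma_{\alpha,\beta}(t))\big[e^{it}(z_1v_1+z_2v_2)\big]=e^{it}\big[(A_0z_1)v_1+(A_\beta z_2)v_2\big].
\]
\end{prop}

\begin{proof}
At a point $x$ with $\abs x=\rho$,
\begin{equation}\label{eq:DG}
DG(x)h=-h+(\alpha+2)\frac{x\Re(\bar xh)}{\abs x^2}=\frac\alpha2\,h+\frac{\alpha+2}2\,\frac{x}{\bar x}\,\bar h,
\end{equation}
which gives the first claim. Applying \eqref{eq:DG} to the sides of the triangle and using \eqref{eq:mean}, we get, for $u\in E$,
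\begin{equation}\label{eq:DF}
DF(\gamma_{\alpha,\beta}(t))[e^{it}u]=e^{it}\Big(\frac\alpha2\,u+\frac{\alpha+2}2\,Tu\Big),\qquad
(Tu)_j\coloneqq\sum_{l\neq j}\mu_l\,\frac{a_j-a_l}{\bar a_j-\bar a_l}\,(\bar u_j-\bar u_l).
\end{equation}
The map $T$ is antilinear, and $Tp=p$ by \eqref{eq:mean}, because $p_j-p_l=a_j-a_l$. As the $a_j$ have modulus one, the fraction in \eqref{eq:DF} equals $-a_ja_l$. Hence
\[
(Tu)_j=a_j\sum_l\mu_la_l\bar u_l-g\,a_j\bar u_j .
\]
Now let $b_j\coloneqq\bar a_j/\mu_j$. Both $\sum_l\mu_l\bar b_l=\sum_la_l$ and $\sum_l\mu_la_l\bar b_l=\sum_la_l^2$ vanish. Therefore $b\in E$, $\langle p,b\rangle=0$, and
\[
(Tb)_j=-g\,a_j^2/\mu_j=-g\,b_j .
\]
Take $v_1\coloneqq p/\norm p$ and $v_2\coloneqq\zeta b/\norm b$, where $\zeta\in\U$ is chosen so that $-g\bar\zeta^2=\abs g$. Then $Tv_1=v_1$ and, by \eqref{eq:g}, $Tv_2=\kappa_\beta v_2$. The second claim now follows from \eqref{eq:DF}.
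\end{proof}

\section{Variational setting: a counting lemma}\label{sec:variational}

The $k$-th iterate $\gamma^k$ of $\gamma=\gamma_{\alpha,\beta}$ is the same motion on the interval $[0,2\pi k]$. The second variation of the action at $\gamma^k$ is the real quadratic form
\begin{equation}\label{eq:second}
\xi\longmapsto\int_0^{2\pi k}\Big[\norm{\dot\xi}^2+\Re\langle DF(\gamma)\xi,\xi\rangle\Big]dt ;
\end{equation}
for the Kepler problem, replace $E$ by $\C$ and $F$ by $G$. Extend it to a Hermitian form on the $W^{1,2}$-paths with values in the complexification $E\otimes_\R\C$, and impose the condition $\xi(2\pi k)=\omega\xi(0)$. The \emph{$\omega$-Morse index} $\iMor^\omega(\gamma^k)$ is the largest dimension of a subspace on which this form is negative definite, and the \emph{$\omega$-nullity} is the dimension of its kernel. The \emph{Morse index} $\iMor(\gamma^k)$ is the index of \eqref{eq:second} on real loops.

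We compare \eqref{eq:second} with the following forms in one planar variable $z=x+iy$:
\[
Q_\beta(z)\coloneqq\int_0^{2\pi k}\Big[\abs{\dot z+iz}^2+\Re(\bar z\,A_\beta z)\Big]dt
=\int_0^{2\pi k}\Big[\dot x^2+\dot y^2+2(x\dot y-y\dot x)+\lambda_+x^2+\lambda_-y^2\Big]dt .
\]
Here $\lambda_\pm\coloneqq\frac{\alpha+2}2(1\pm\kappa_\beta)$, so that
\[
\lambda_++\lambda_-=\alpha+2,\qquad \lambda_+\lambda_-=\frac{(\alpha+2)^2}{36}\,\beta .
\]
The Hermitian extension of $Q_\beta$ is obtained by letting $x$ and $y$ take complex values, with integrand $\abs{\dot x}^2+\abs{\dot y}^2+2\Re(\bar x\dot y-\bar y\dot x)+\lambda_+\abs x^2+\lambda_-\abs y^2$.

\begin{lem}\label{lem:count}
Let $\beta\in[0,9]$. On the paths $X=(x,y)\in W^{1,2}([0,2\pi k],\C^2)$ with $X(2\pi k)=\omega X(0)$, the form $Q_\beta$ has index $N_\beta(k,\omega)$, and its nullity is the number of distinct zeros of $P_\beta$ in $S(k,\omega)$. For $\omega=1$ the same is true on real loops.
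\end{lem}

\begin{proof}
The functions $e^{ist}$, $s\in S(k,\omega)$, form an orthogonal basis of $L^2(0,2\pi k)$. Write $X=\sum_sc_se^{ist}$ with $c_s\in\C^2$. Thanks to the boundary condition, $\dot X$ has coefficients $isc_s$, and Parseval's identity gives
\begin{equation}\label{eq:H}
Q_\beta(X)=2\pi k\sum_{s}c_s^*\,H_\beta(s)\,c_s,\qquad
H_\beta(s)\coloneqq\begin{pmatrix}s^2+\lambda_+&2is\\-2is&s^2+\lambda_-\end{pmatrix}.
\end{equation}
The Hermitian matrix $H_\beta(s)$ has trace $2s^2+\alpha+2>0$ and determinant
\[
(s^2+\lambda_+)(s^2+\lambda_-)-4s^2=P_\beta(s).
\]
So one of its eigenvalues is positive, and the other has the sign of $P_\beta(s)$.

For each of the finitely many $s\in S(k,\omega)$ with $P_\beta(s)<0$, let $w_s$ be an eigenvector for the negative eigenvalue. By \eqref{eq:H}, $Q_\beta$ is negative definite on the span of the paths $w_se^{ist}$, which has dimension $N_\beta(k,\omega)$. It is non-negative on the subspace defined by the equations $w_s^*c_s=0$, which has codimension $N_\beta(k,\omega)$. This determines the index. A path lies in the kernel if and only if $H_\beta(s)c_s=0$ for all $s$, which determines the nullity.

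If $\omega=1$, these three subspaces are invariant under conjugation, because $H_\beta(-s)=\overline{H_\beta(s)}$. They are thus complexifications of spaces of real loops, and the same count applies.
\end{proof}

\section{The $\omega$-Morse index of the Lagrangian circular orbit}\label{sec:index}

\subsection{Proofs of the main results}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Substitute $\xi=e^{it}z$ in the Kepler problem and $\xi=e^{it}(z_1v_1+z_2v_2)$ in the three-body problem. These changes of variables are real-linear, invertible and $2\pi$-periodic in $t$, so their complexifications preserve the boundary condition. By Proposition~\ref{prop:split} they turn the second variation into $Q_0(z)$ and into $Q_0(z_1)+Q_\beta(z_2)$ respectively. Lemma~\ref{lem:count} concludes the proof, and shows that $\iMor=\iMor^1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
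Take $k=1$ and $\omega=1$, so that $S(k,\omega)=\Z$. For every $\beta\in[0,9]$ we have $P_\beta(0)\geq0$, and $P_\beta(s)\geq s^2(s^2-2)>0$ when $\abs s\geq2$. The only remaining value is
\[
P_\beta(\pm1)=\frac{(\alpha+2)^2}{36}\,\beta-(1-\alpha).
\]
Hence $N_\beta(1,1)=2$ if $\beta<36(1-\alpha)/(\alpha+2)^2$, and $N_\beta(1,1)=0$ otherwise. For $\beta=0$ this inequality reads $\alpha<1$, which proves Theorem~\ref{thm:A}. Adding $N_0(1,1)$ and $N_\beta(1,1)$ proves Theorem~\ref{thm:B}.
\end{proof}

\begin{rmk}
In \cite{BJP16} the $\omega$-Morse index is stated as a sum $i_\omega(\phi_2)+i_\omega(\phi_3)$ of Maslov-type indices, where $\phi_2$ and $\phi_3$ are the Hamiltonian flows of the quadratic Lagrangians with actions $\frac12Q_0$ and $\frac12Q_\beta$. Long's index theorem \cite[p.~172]{Lon02} says that, for a periodic orbit of a Lagrangian with positive definite Hessian in the velocities, the $\omega$-Morse index equals the index $i_\omega$ of the linearised Hamiltonian flow. Lemma~\ref{lem:count} therefore yields $i_\omega(\phi_2)=N_0(1,\omega)$ and $i_\omega(\phi_3)=N_\beta(1,\omega)$. That theorem is needed only for this translation.
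\end{rmk}

\subsection{Explicit formulas for the iterates}

Completing the square, we find
\begin{equation}\label{eq:square}
P_\beta(s)=\Big(s^2-1+\frac\alpha2\Big)^2-\frac{(\alpha+2)^2}{36}(\beta_*-\beta),\qquad
\beta_*\coloneqq9\Big(\frac{2-\alpha}{2+\alpha}\Big)^2 .
\end{equation}
If $\beta\geq\beta_*$, then $N_\beta(k,\omega)=0$ for all $k$ and $\omega$. If $0\leq\beta<\beta_*$, then $P_\beta(s)<0$ exactly when $s_-<\abs s<s_+$, where
\[
s_\pm\coloneqq\Big(1-\frac\alpha2\pm\frac{\alpha+2}6\sqrt{\beta_*-\beta}\Big)^{1/2}.
\]
Since $S(k,e^{2\pi i\theta})=(\theta+\Z)/k$, counting the positive and the negative $s$ separately gives
\begin{equation}\label{eq:closed}
N_\beta(k,e^{2\pi i\theta})=\sum_{\varepsilon=\pm1}\Big(\lceil ks_++\varepsilon\theta\rceil-\lfloor ks_-+\varepsilon\theta\rfloor-1\Big).
\end{equation}
This formula takes the place of the lists of cases in \cite[Sections~5 and~6]{BJP16}. For $\beta=0$ we have $s_-=0$ and $s_+=\sqrt{2-\alpha}$, whence
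\[
\iMor(\gamma^k_{\alpha,0})=2\big\lceil k\sqrt{2-\alpha}\,\big\rceil-2 .
\]
This index vanishes exactly for $\alpha\geq2-1/k^2$, jumps at the values $\alpha=2-n^2/k^2$ with $n\geq1$ an integer, and tends to infinity with $k$.

\subsection{Linear stability and the indices of the iterates}

By Proposition~\ref{prop:split}, the linearised equation $\ddot\xi=DF(\gamma_{\alpha,\beta})\xi$ splits into a Keplerian equation for $z_1$ and the \emph{essential system}
\begin{equation}\label{eq:essential}
\ddot x-2\dot y=\lambda_+x,\qquad \ddot y+2\dot x=\lambda_-y
\end{equation}
for $z_2=x+iy$. Let $\Lambda$ be the $4\times4$ matrix of \eqref{eq:essential} as a first-order system. The orbit is \emph{spectrally stable} if the spectrum of $\Lambda$ is purely imaginary, and \emph{linearly stable} if $\Lambda$ is also diagonalisable. The next statement is again from \cite{BJP16}, and for $\alpha>0$ its first part contains Routh's criterion \cite{Rou75}.

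\begin{prop}
Let $\alpha\in[0,2)$ and $\beta\in(0,9]$.
\begin{enumerate}
\item The orbit $\gamma_{\alpha,\beta}$ is linearly stable if $\beta<\beta_*$, spectrally but not linearly stable if $\beta=\beta_*$, and spectrally unstable if $\beta>\beta_*$.
\item The summand $N_\beta(k,1)$ of $\iMor(\gamma^k_{\alpha,\beta})$ jumps along the curves $\beta=f_{n/k}(\alpha)$, with $n\geq1$ an integer, where
\[
f_s(\alpha)\coloneqq\frac{36\,s^2(2-\alpha-s^2)}{(\alpha+2)^2}.
\]
The curve $\beta=\beta_*(\alpha)$ is the envelope of the family $\{f_s\}_{0<s\leq1}$, and $\beta_*=\sup_{n,k}f_{n/k}$.
\end{enumerate}
In particular, $\gamma_{\alpha,\beta}$ is linearly stable if and only if $\iMor(\gamma^k_{\alpha,\beta})>\iMor(\gamma^k_{\alpha,0})$ for some $k$.
\end{prop}

\begin{proof}
For $s\in\C$, the path $ce^{ist}$ solves \eqref{eq:essential} if and only if $H_\beta(s)c=0$. So the eigenvalues of $\Lambda$ are the numbers $is$ with $P_\beta(s)=0$, and their eigenspaces correspond to $\ker H_\beta(s)$. We use \eqref{eq:square}. If $0<\beta<\beta_*$, there are four distinct real zeros $\pm s_\pm$. If $\beta=\beta_*$, there are only two zeros, both real, and each has a one-dimensional kernel because the trace of $H_\beta(s)$ is positive; thus $\Lambda$ is not diagonalisable. If $\beta>\beta_*$, no zero is real. This proves the first part.

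Next, $P_\beta(s)<0$ is equivalent to $\beta<f_s(\alpha)$, so $N_\beta(k,1)=2\,\#\{n\geq1\mid\beta<f_{n/k}(\alpha)\}$. Moreover
\[
\beta_*(\alpha)-f_s(\alpha)=9\Big(\frac{2-\alpha-2s^2}{\alpha+2}\Big)^2 .
\]
Hence $f_s\leq\beta_*$, with tangency at $\alpha=2-2s^2$, and these points cover $[0,2)$ as $s$ runs through $(0,1]$. The formula for the supremum follows from the density of the rationals. It shows that $\beta<\beta_*$ if and only if $N_\beta(k,1)>0$ for some $k$, which by Theorem~\ref{thm:C} is the last assertion.
\end{proof}

\end{document}
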